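\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Th}{{\mathsf T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sz.-Nagy's theorem and amenability]
{Sz.-Nagy's similarity theorem and Dixmier's problem for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cancellative monoids for which Sz.-Nagy's similarity theorem holds. For such a monoid, every Hilbert space representation which is uniformly bounded above and below is similar to an isometric one if and only if the monoid is right amenable. The case of groups is Dixmier's problem, which was solved recently. To pass from groups to monoids we introduce a different obstruction, coming from a binary tree of left ideals. It also yields polynomially bounded perturbations of the left creation operators, with all products uniformly bounded below, which are not jointly similar to contractions. We then show that the characterization fails without right cancellation: there is a finitely generated left cancellative monoid which satisfies Sz.-Nagy's theorem and has neither a left nor a right invariant mean.
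\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a discrete monoid and let $B(\cH)$ be the algebra of bounded operators on a complex Hilbert space $\cH$. A {\it representation} of $S$ is a unital multiplicative map $\pi:S\to B(\cH)$. It is {\it isometric} (resp.\ {\it contractive}) if each $\pi(s)$ is an isometry (resp.\ a contraction). We call $\pi$ {\it bi-bounded} if there is $M\geq1$ such that
$$
M^{-1}\|h\|\leq\|\pi(s)h\|\leq M\|h\|,\qquad s\in S,\ h\in\cH.
$$
This condition is necessary for $\pi$ to be similar to an isometric representation, and we say that $S$ has the {\it Sz.-Nagy property} if it is always sufficient. The monoid $S$ is {\it right amenable} if there is a state $m$ on $\ell^\infty(S)$ such that $m(s\mapsto f(st))=m(f)$ for all $f\in\ell^\infty(S)$ and $t\in S$. It is {\it right reversible} if $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$.

Sz.-Nagy \cite{SzN} proved, by means of a Banach limit, that $\ZZ$ has the Sz.-Nagy property, and his argument applies to $\ZZ_+$. Day \cite{Da} and Dixmier \cite{Di} replaced the Banach limit by an invariant mean. Their method works for every right amenable monoid; see Badea and Suciu \cite{BS} and Niemiec and W\'ojcik \cite{NW} for recent accounts and refinements. In his study of noncommutative polydomains, Popescu \cite[Sections 4 and 5]{Po} proved a version of the theorem for commuting positive linear maps and applied it to representations of products $\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$ of free monoids. In all these results the similarity is found by averaging over an amenable monoid, which in Popescu's case is $\ZZ_+^k$.

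Dixmier asked whether amenability is necessary in the case of groups. After much partial progress (see \cite{Pi2}, \cite{EM}, \cite{MO}), an affirmative answer for discrete groups was given in 2026 by OpenAI \cite{OA}; Alekseev \cite{Al} has written a geometric account of the proof. This paper concerns the same question for monoids. A bi-bounded representation cannot distinguish $x$ from $y$ if $sx=sy$ for some $s$, whereas a left cancellative monoid acts faithfully by isometries on $\ell^2(S)$. The natural setting for the question is therefore the class of left cancellative monoids. We prove that the answer is affirmative under two-sided cancellation and negative in general.

\begin{thmA}
A cancellative monoid has the Sz.-Nagy property if and only if it is right amenable.
\end{thmA}

\begin{thmB}
There is a finitely generated left cancellative monoid which has the Sz.-Nagy property and is neither left nor right amenable.
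\end{thmB}

In Section 1, we recall the averaging argument and treat the right reversible cancellative monoids. These have groups of fractions, and for them Theorem A follows quickly from \cite{OA}. This is the only place where \cite{OA} is used. No such reduction is available in general. A cancellative monoid need not embed in a group. Moreover, the monoid $\langle a,b: ab=ba^2\rangle$ is not right amenable, although every group generated by one of its homomorphic images is solvable.

In Section 2, we treat the monoids which are not right reversible. Two disjoint left ideals give rise to a binary tree of left ideals, and we use the Haar functions of this tree to perturb a multiple of the left regular representation. As in Foguel's example \cite{Fo}, the perturbed representation is triangular. Given any equivalent inner product, we choose a branch of the tree, one step at a time, along which the representation cannot be contractive. The resulting Theorem \ref{main} is stronger than Theorem A. If $S$ is cancellative and not right amenable, then there are representations arbitrarily close to isometric ones, uniformly on $S$, which are not even similar to contractive representations. Popescu's theorem on positive maps also extends to exactly the right amenable cancellative monoids. One consequence is that Sz.-Nagy's theorem holds for pairs of operators with $BA=A^2B$ and fails for pairs with $AB=BA^2$.

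In Section 3, we apply the construction to the left creation operators $L=(L_1,\ldots,L_n)$, the universal model of the noncommutative ball. For $n\geq2$ and $0<\eps<1$, we find $A=(A_1,\ldots,A_n)$ which is not jointly similar to a tuple of contractions and satisfies
$$
\|p(A)-p(L)\otimes I\|\leq\eps\|p(L)\|
$$
for every noncommutative polynomial $p$. For $n=1$ this is ruled out by Sz.-Nagy's theorem. In particular, we get an elementary polynomially bounded tuple which is not similar to a row contraction. The existence of such tuples also follows from Pisier's solution of the Halmos problem \cite{Pi1}, but in our example every product of the $A_i$ is similar to an isometry.

In Section 4, we prove Theorem B. The monoid consists of maps which preserve cyclic orders. Since it has no invariant mean, the similarity is obtained from a decomposition of vectors according to their supports. This decomposition is modelled on the one known for unitary representations of oligomorphic groups (see Tsankov \cite{Ts}). Finite generation is achieved by a commutator device in the spirit of Neumann and Neumann \cite{NN}. We do not have an algebraic characterization of the Sz.-Nagy property among all left cancellative monoids; by Theorem B, it is not amenability.

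\section{Invariant means and reversible monoids}

This section contains the part of the problem which reduces to known results. Recall that $\pi$ is similar to an isometric (resp.\ contractive) representation exactly when there is a positive invertible operator $Q$ with $\pi(s)^*Q\pi(s)=Q$ (resp.\ $\pi(s)^*Q\pi(s)\leq Q$) for all $s\in S$.

The first proposition is the argument of Day and Dixmier. For $S=\ZZ_+^k$, it is contained in \cite[Theorem 5.3]{Po}.

\begin{proposition}\label{average}
Let $S$ be a right amenable monoid, and let $\{\varphi_s\}_{s\in S}$ be $w^*$-continuous positive linear maps on $B(\cH)$ such that, for some constants $0<c\leq d$,
\begin{equation}\label{phi}
\varphi_{st}=\varphi_t\circ\varphi_s\quad\text{and}\quad cI\leq\varphi_s(I)\leq dI,\qquad s,t\in S.
\end{equation}
Then there is $Q$ with $cI\leq Q\leq dI$ and $\varphi_t(Q)=Q$ for all $t\in S$. In particular, $S$ has the Sz.-Nagy property.
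\end{proposition}

\begin{proof}
Let $m$ be a right invariant mean. Define $Q$ by requiring that $\omega(Q)=m(s\mapsto\omega(\varphi_s(I)))$ for every normal functional $\omega$. Then $cI\leq Q\leq dI$. Since $\omega\circ\varphi_t$ is normal,
$$
\omega(\varphi_t(Q))=m(s\mapsto\omega(\varphi_{st}(I)))=\omega(Q).
$$
For the last assertion, take $\varphi_s(X)=\pi(s)^*X\pi(s)$.
\end{proof}

A right invariant mean gives mass one to each set $St$, so right amenable monoids are right reversible. We use the solution of Dixmier's problem in the following form; see \cite{OA} and \cite[Theorem 5.2 and the proof of the main theorem]{Al}.

\begin{theorem}[\cite{OA}, \cite{Al}]\label{groups}
Let $G$ be a countable non-amenable group. There are a unitary representation $U:G\to B(\cH)$ and a bounded map $\delta:G\to B(\cH)$ such that
$$
g\mapsto\begin{bmatrix}U(g)&\delta(g)\\0&U(g)\end{bmatrix}
$$
is a representation of $G$ which is not similar to a unitary representation.
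\end{theorem}

Multiplying $\delta$ by a positive constant gives a similar representation. Hence the representation in Theorem \ref{groups} can be taken as close as we wish to a unitary one, uniformly on $G$.

The same conclusion holds for an uncountable non-amenable group $G$. Indeed, choose a countable non-amenable subgroup $G_0$ and induce both representations from $G_0$ to $G$. Their uniform distance does not change, and the restriction of an induced representation to $G_0$ contains the original one.

\begin{proposition}\label{reversible}
Let $S$ be a cancellative, right reversible monoid and let $G=S^{-1}S$ be its group of fractions.
\begin{enumerate}
\item[(i)] If $G$ is amenable, then $S$ is right amenable.
\item[(ii)] If $G$ is not amenable and $0<\eps<1$, then there are a representation $\pi$ and an isometric representation $V$ of $S$ such that $\sup_s\|\pi(s)-V(s)\|\leq\eps$ and $\pi$ is not similar to a contractive representation.
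\end{enumerate}
\end{proposition}

\begin{proof}
The group $G$ exists by Ore's theorem \cite[Section 1.10]{CP}. If $F=\{a_i^{-1}b_i\}$ is a finite subset of $G$ and $s\in\bigcap_iSa_i$, then $sF\subset S$. Thus right F\o lner sets of $G$ can be moved into $S$ by left translations. Any $w^*$-cluster point of the uniform measures on the translated sets is a right invariant mean on $S$. This proves (i).

To prove (ii), let $\rho$ be a representation of $G$ which is within $\eps$ of a unitary representation and is not similar to any unitary representation. Put $\pi=\rho|_S$. Suppose that $\pi(s)^*Q\pi(s)\leq Q$ for some positive invertible $Q$ and all $s\in S$.

The operators $Q_s:=\pi(s)^*Q\pi(s)$ are bounded below by a fixed positive multiple of $I$, and $Q_{us}\leq Q_s$ for $u,s\in S$. By right reversibility, $S$ is directed by the relation $s\prec us$. Hence $Q_s$ decreases to a positive invertible operator $Q_\infty$. Each set $St$ is cofinal, so
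$$
\langle Q_\infty\pi(t)h,\pi(t)h\rangle=\inf_s\langle Q_{st}h,h\rangle=\langle Q_\infty h,h\rangle .
$$
Since $S$ generates $G$, it follows that $\rho$ is similar to a unitary representation, a contradiction.
\end{proof}

\section{The converse of Sz.-Nagy's theorem for cancellative monoids}

We now construct representations of monoids which are not right reversible, and then prove Theorem A.

Let $\cT$ be the set of all finite sequences of signs $\pm$, including the empty one. For $\nu\in\cT$ and a sign $\theta$, we write $\nu\theta$ for the sequence obtained by appending $\theta$ to $\nu$. A {\it splitting tree} in $S$ is a family $\{t_\nu\}_{\nu\in\cT}\subset S$ such that the left ideals $J_\nu:=St_\nu$ satisfy
$$
J_{\nu+}\cup J_{\nu-}\subset J_\nu\quad\text{and}\quad J_{\nu+}\cap J_{\nu-}=\emptyset,\qquad \nu\in\cT.
$$
Given a splitting tree, set
$$
\Delta_\nu:=J_\nu\setminus(J_{\nu+}\cup J_{\nu-}),\qquad r_\nu:=1_{J_{\nu+}}-1_{J_{\nu-}}.
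$$
The sets $\Delta_\nu$ are pairwise disjoint. Moreover $t_\nu\in\Delta_\nu$, since otherwise $J_\nu$ would be contained in one of $J_{\nu+}$ and $J_{\nu-}$.

\begin{theorem}\label{tree}
Let $S$ be a left cancellative monoid which contains a splitting tree, and let $\eps>0$. Then there are a representation $\pi$ and an isometric representation $V$ of $S$ on a Hilbert space $\cH$ with the following properties.
\begin{enumerate}
\item[(i)] $\|\pi(s)-V(s)\|\leq\eps$ and $\pi(s)\cH=V(s)\cH$ for every $s\in S$.
\item[(ii)] $\pi$ is not similar to a contractive representation.
\end{enumerate}
If $S$ is also right cancellative, then $V$ is a countable multiple of the left regular representation.
\end{theorem}

\begin{proof}
Let
$$
\cH:=\ell^2(S)\oplus\bigoplus_{\nu\in\cT}\ell^2(J_\nu).
$$
We denote its natural orthonormal basis by $f_x$ ($x\in S$) and $e_{\nu,x}$ ($\nu\in\cT$, $x\in J_\nu$). By left cancellation, the formulas $V(s)f_x=f_{sx}$ and $V(s)e_{\nu,x}=e_{\nu,sx}$ define an isometric representation. If $S$ is right cancellative, then $x\mapsto xt_\nu$ is an equivariant bijection of $S$ onto $J_\nu$, which gives the last assertion.

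On the linear span of the basis, define
\begin{equation}\label{defpi}
\pi(s)f_x:=f_{sx},\qquad
\pi(s)e_{\nu,x}:=e_{\nu,sx}+\eps\,\bigl(r_\nu(sx)-r_\nu(x)\bigr)f_{sx}.
\end{equation}
The differences telescope, so $\pi(st)=\pi(s)\pi(t)$, and $\pi(1)=I$. We have $\pi(s)=V(s)(I+\eps N_s)$, where
$$
N_sf_x=0,\qquad N_se_{\nu,x}=\bigl(r_\nu(sx)-r_\nu(x)\bigr)f_x .
$$
Since $J_{\nu+}$ and $J_{\nu-}$ are left ideals, $N_se_{\nu,x}=0$ unless $x\in\Delta_\nu$. In that case $N_se_{\nu,x}=r_\nu(sx)f_x$. Each $x$ belongs to at most one set $\Delta_\nu$, so $\|N_s\|\leq1$. Also $N_s^2=0$, so $I+\eps N_s$ is invertible. This proves (i).

To prove (ii), suppose that $\pi$ is contractive for an inner product $[h,h']=\langle Qh,h'\rangle$, where $I\leq Q\leq KI$. Put
$$
d_\nu:=[f_{t_\nu},f_{t_\nu}]\geq1,\qquad c_\nu:=[e_{\nu,t_\nu},f_{t_\nu}],
$$
and choose $\nu_0\in\cT$ such that $d_{\nu_0}\leq\inf_\nu d_\nu+\eps^2/(4K)$.

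Let $\nu$ extend $\nu_0$, let $\mu$ extend $\nu$, and write $t_\mu=st_\nu$ with $s\in S$. The sesquilinear form
$$
(h,h')\mapsto[h,h']-[\pi(s)h,\pi(s)h']
$$
is positive semidefinite, and its quadratic form is at most $K$ on unit vectors. Contractivity gives $d_\nu\leq d_{\nu_0}$, so the value of this quadratic form at $f_{t_\nu}$ is $d_\nu-d_\mu\leq\eps^2/(4K)$. By the Cauchy--Schwarz inequality,
$$
\bigl|c_\nu-[\pi(s)e_{\nu,t_\nu},f_{t_\mu}]\bigr|\leq\eps/2 .
$$
Using \eqref{defpi} and $r_\nu(t_\nu)=0$, we can rewrite this as
\begin{equation}\label{key}
\bigl|[e_{\nu,t_\mu},f_{t_\mu}]+\eps\,r_\nu(t_\mu)\,d_\mu-c_\nu\bigr|\leq\eps/2 .
\end{equation}

The number $c_\nu$ depends only on $\nu$, while the sign $r_\nu(t_\mu)$ is decided by the step after $\nu$. We can therefore define a branch recursively by $\nu_{j+1}:=\nu_j\theta_j$, where the sign $\theta_j$ is chosen so that $\theta_j\operatorname{Re}c_{\nu_j}\leq0$.

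Fix $n\in\NN$ and let $\mu=\nu_n$. For $0\leq j<n$, we have $r_{\nu_j}(t_\mu)=\theta_j$, and \eqref{key} yields
$$
-\theta_j\operatorname{Re}\,[e_{\nu_j,t_\mu},f_{t_\mu}]\geq\eps d_\mu-\theta_j\operatorname{Re}c_{\nu_j}-\eps/2\geq\eps/2 .
$$
The vectors $e_{\nu_j,t_\mu}$, $0\leq j<n$, are orthonormal in $\cH$. By Bessel's inequality,
$$
\frac{n\eps^2}{4}\leq\sum_{j=0}^{n-1}\bigl|\langle e_{\nu_j,t_\mu},Qf_{t_\mu}\rangle\bigr|^2\leq\|Qf_{t_\mu}\|^2\leq K^2 .
$$
This is impossible for large $n$, and (ii) follows.
\end{proof}

\begin{theorem}\label{main}
For a cancellative monoid $S$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $S$ is right amenable.
\item[(ii)] Every family $\{\varphi_s\}_{s\in S}$ of $w^*$-continuous positive linear maps satisfying \eqref{phi} has a positive invertible common fixed point.
\item[(iii)] Every bi-bounded representation of $S$ is similar to an isometric representation.
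\item[(iv)] Every bi-bounded representation of $S$ is similar to a contractive representation.
\item[(v)] There is $\eps\in(0,1)$ such that every representation $\pi$ with $\sup_s\|\pi(s)-V(s)\|\leq\eps$ for some isometric representation $V$ is similar to a contractive representation.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{average} and its proof give (i)$\implies$(ii)$\implies$(iii). The implications (iii)$\implies$(iv)$\implies$(v) are immediate.

Assume that $S$ is not right amenable. If $S$ is right reversible, then (v) fails by Proposition \ref{reversible}. Otherwise, choose $a,b\in S$ with $Sa\cap Sb=\emptyset$ and put
$$
t_\emptyset:=1,\qquad t_{\nu+}:=at_\nu,\qquad t_{\nu-}:=bt_\nu .
$$
Right cancellation gives $Sat_\nu\cap Sbt_\nu=\emptyset$. Thus $\{t_\nu\}$ is a splitting tree, and (v) fails by Theorem \ref{tree}.
\end{proof}

\begin{corollary}\label{sub}
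A submonoid of an amenable group has the Sz.-Nagy property if and only if it is right reversible. The monoid $\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$ has the Sz.-Nagy property if and only if $n_1=\cdots=n_k=1$.
\end{corollary}

\begin{proof}
The group of fractions of a right reversible submonoid of a group is the subgroup which it generates. The first assertion therefore follows from Theorem \ref{main} and Proposition \ref{reversible}(i). The monoid in the second assertion is abelian if all $n_i=1$, and is not right reversible otherwise.
\end{proof}

For comparison, Popescu's theorem \cite[Theorem 4.1]{Po} for the polyball assumes two-sided bounds on the sums $\sum\pi(\alpha)\pi(\alpha)^*$, taken over the words $\alpha$ of each given multidegree. Its conclusion is similarity to row coisometries. Corollary \ref{sub} concerns the individual operators $\pi(\alpha)$.

The Sz.-Nagy property is not preserved by passing to the opposite monoid. Let $\cB$ be the monoid of affine maps $x\mapsto2^kx+m$, $k,m\in\ZZ_+$. It is generated by $a(x)=x+1$ and $b(x)=2x$. The normal form $a^mb^k$ shows that $ba=a^2b$ is a defining relation.

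The left multiples of any given element of $\cB$ include $x\mapsto 2^kx+m$ whenever $k$ is large and $m$ is large in terms of $k$. Hence $\cB$ is right reversible. Since it lies in a solvable group, it is right amenable. On the other hand, $b\cB\cap ab\cB=\emptyset$, by parity of the constant term, so $\cB$ is not left amenable. Applying Theorem \ref{main} to $\cB$ and to its opposite, we obtain the following.

\begin{corollary}
Consider pairs of operators $(A,B)$ whose finite products are uniformly bounded above and below. Every such pair with $BA=A^2B$ is jointly similar to a pair of isometries. There is such a pair with $AB=BA^2$ which is not jointly similar to a pair of contractions.
\end{corollary}

\section{Polynomially bounded perturbations of the left creation operators}

For free monoids, a suitable choice of the splitting tree gives control of all polynomials. We identify the full Fock space on $n$ generators with $\ell^2(\FF_n^+)$. The left creation operators $L_1,\ldots,L_n$ then generate the left regular representation. For a tuple $A=(A_1,\ldots,A_n)$ and a word $\alpha\in\FF_n^+$, the corresponding product is denoted by $A_\alpha$.

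\begin{theorem}\label{fock}
Let $n\geq2$ and $0<\eps<1$. There is a tuple $A=(A_1,\ldots,A_n)$ of operators on $\ell^2(\FF_n^+)\otimes\ell^2$ with the following properties.
\begin{enumerate}
\item[(i)] $\|p(A)-p(L)\otimes I\|\leq\eps\|p(L)\|$ for every noncommutative polynomial $p$.
\item[(ii)] If $W$ is a finite set of words, none of which is a prefix of another, then
$$
(1-\eps)^2\sum_{\alpha\in W}\|h_\alpha\|^2\leq\Bigl\|\sum_{\alpha\in W}A_\alpha h_\alpha\Bigr\|^2\leq(1+\eps)^2\sum_{\alpha\in W}\|h_\alpha\|^2
$$
for all vectors $h_\alpha$.
\item[(iii)] $A$ is not jointly similar to a tuple of contractions. In particular, it is not jointly similar to a row contraction.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a,b$ be two of the generators and let $k:\cT\to\NN$ be injective. Put
$$
t_\emptyset:=1,\qquad t_{\nu\theta}:=ab^{k(\nu\theta)}t_\nu .
$$
A word cannot end with both $ab^i$ and $ab^j$ when $i\neq j$, so this is a splitting tree. Let $\pi$ and $V$ be the representations constructed in Theorem \ref{tree}, with $\eps/2$ in place of $\eps$. Put $A_\alpha:=\pi(\alpha)$ and identify $V(\alpha)$ with $L_\alpha\otimes I$. Then (iii) holds. So does (ii), because the ranges $\pi(\alpha)\cH=V(\alpha)\cH$, $\alpha\in W$, are pairwise orthogonal.

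To prove (i), write $p(L)=\sum_\alpha p_\alpha L_\alpha$. By \eqref{defpi}, the operator $p(A)-p(L)\otimes I$ vanishes on all basis vectors except the $e_{\nu,x}$ with $x\in\Delta_\nu$. Identify each of these vectors with $f_x$. The operator then becomes $\frac{\eps}{2}X$, where
$$
Xf_x=\sum_\alpha p_\alpha\,r_\nu(\alpha x)f_{\alpha x},\qquad x\in\Delta_\nu .
$$
We must show that $\|X\|\leq2\|p(L)\|$. Write $r_\nu=r_\nu'+r_\nu''$, where $r_\nu':=1_{\Delta_{\nu+}}-1_{\Delta_{\nu-}}$, and split $X=X'+X''$ accordingly.

If $P_\nu$ denotes the orthogonal projection onto $\ell^2(\Delta_\nu)$, then
$$
X'=\sum_{\nu\in\cT}(P_{\nu+}-P_{\nu-})\,p(L)\,P_\nu .
$$
The summands have pairwise orthogonal initial spaces and pairwise orthogonal ranges. Hence $\|X'\|\leq\|p(L)\|$.

Now suppose that $x\in\Delta_\nu$ and $r_\nu''(\alpha x)\neq0$. Then $\alpha x\in J_\mu$ for some $\mu=\nu\theta\theta'$, so that
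$$
\alpha x=w\,ab^{k(\mu)}ab^{k(\nu\theta)}t_\nu
$$
for some word $w$. The word $x$ ends with $t_\nu$ and does not end with $ab^{k(\nu\theta)}t_\nu$. Therefore, for some $0\leq i\leq k(\nu\theta)$,
$$
x=b^it_\nu\quad\text{and}\quad\alpha=w\,ab^{k(\mu)}ab^{k(\nu\theta)-i}.
$$
The number of letters between the last two occurrences of $a$ in $\alpha$ determines $\mu$, and hence $\nu$ and $\theta$. The number of letters after the last $a$ then determines $i$. Thus each word $\alpha$ occurs for at most one pair $(\nu,x)$. Estimating $X''$ by its Hilbert--Schmidt norm, we get
$$
\|X''\|^2\leq\sum_\alpha|p_\alpha|^2=\|p(L)f_1\|^2\leq\|p(L)\|^2,
$$
which proves (i).
\end{proof}

\section{A non-amenable monoid with the Sz.-Nagy property}

This section is devoted to Theorem B. We first prove a similarity theorem for certain representations of groups acting on circles, with constants independent of the number of circles. We then construct a monoid all of whose bi-bounded representations extend to representations of this kind.

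Let $D$ be the set of dyadic points of the circle $\RR/\ZZ$. Let $\Gamma$ be the group of orientation preserving homeomorphisms of the circle which map $D$ onto $D$. We need two standard facts about Thompson's group $\Th\subset\Gamma$ (see \cite{CFP}):
\begin{enumerate}
\item[(T1)] $\Th$ is finitely generated and equals its commutator subgroup;
\item[(T2)] every bijection between finite subsets of $D$ which preserves the cyclic order is the restriction of an element of $\Th$.
\end{enumerate}

For a finite set $F$, the group $\Th^F$ acts on the disjoint union of circles $Y:=F\times\RR/\ZZ$. Let $\rho$ be a representation of $\Th^F$ on a Hilbert space $\cK$. For a finite set $A\subset F\times D$, let $\cK^A$ be the space of vectors fixed by the pointwise stabilizer of $A$. We call $\rho$ {\it tame} if the subspace $\cK^{\rm fin}:=\bigcup_A\cK^A$ is dense.

\begin{proposition}\label{tame}
Let $\rho$ be a tame representation of $\Th^F$ with $\sup_g\|\rho(g)\|\leq M$. Then there is an operator $Q$ such that $M^{-6}I\leq Q\leq M^6I$ and $\rho(g)^*Q\rho(g)=Q$ for all $g\in\Th^F$.
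\end{proposition}

\begin{proof}
If $\xi\in\cK^A$, then $\rho(g)\xi$ lies in $\cK^{gA}$ and depends only on $g|_A$. By (T2), every $g\in\Lambda:=\Gamma^F$ agrees on $A$ with some $g'\in\Th^F$. The formula $\rho(g)\xi:=\rho(g')\xi$ therefore extends $\rho$ to a representation of $\Lambda$ with the same bound $M$. Let $\Lambda_A$ be the pointwise stabilizer of $A$ in $\Lambda$. Its space of fixed vectors is $\cK^A$.

For $h\in\Lambda$, the operator $\rho(h)$ is similar to a unitary, by Proposition \ref{average}. By the mean ergodic theorem, the Ces\`aro means of $\{\rho(h)^j\}_{j\geq0}$ and of $\{\rho(h)^{-j}\}_{j\geq0}$ converge strongly to the same idempotent $e_h$.

{\it Step 1: removing a point from the support.}
Fix a finite set $A\subset F\times D$, a point $a\in A$ and a vector $\xi\in\cK^A$. Put $A':=A\setminus\{a\}$, and let $O$ be the component of $Y\setminus A'$ which contains $a$. It is an open arc or a whole circle. For a dyadic point $x\in O$, set
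$$
\xi_x:=\rho(g)\xi,\qquad\text{where } g\in\Lambda_{A'}\text{ and }ga=x .
$$
This vector is well defined, and $\rho(g)\xi_x=\xi_{gx}$ for $g\in\Lambda_{A'}$. Call a sequence of dyadic points of $O$ {\it ascending} if it converges to a point of $O$ and is eventually strictly increasing in a local coordinate at that point. We claim that, for ascending sequences $\{x_j\}$, the limit
\begin{equation}\label{Ea}
E_a\xi:=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\xi_{x_j}
\end{equation}
exists and does not depend on the sequence.

Let $\{x_j\}$ and $\{x_j'\}$ be ascending, with limits $v$ and $v'$. Choose $u\in O\setminus\{v,v'\}$ such that the positively oriented arcs $[u,v]$ and $[u,v']$ lie in $O$. Choose also dyadic points $y_j$ which decrease strictly to $u$. Discarding finitely many terms does not affect Ces\`aro limits, so we may assume that
$$
\cdots<y_1<y_0<x_0<x_1<\cdots
$$
in the arc $(u,v)$. There is $h\in\Lambda_{A'}$ which is the identity outside $(u,v)$ and maps each term of this two-sided sequence to the next one. It is obtained by applying (T2) on each arc between consecutive terms. Then
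$$
\xi_{x_j}=\rho(h)^j\xi_{x_0},\qquad \xi_{y_j}=\rho(h)^{-j-1}\xi_{x_0}.
$$
Hence the sequences $\{\xi_{x_j}\}$ and $\{\xi_{y_j}\}$ have the same Ces\`aro limit $e_h\xi_{x_0}$. The same argument applies to $\{x_j'\}$ and $\{y_j\}$, and the claim follows.

Since $\Lambda_{A'}$ permutes the ascending sequences, it fixes $E_a\xi$. Using an ascending sequence close to $a$, we see that $E_a\xi$ does not change when $A$ is enlarged. Thus \eqref{Ea} defines a linear map $E_a$ on $\cK^{\rm fin}$ for every $a\in F\times D$. By construction,
\begin{equation}\label{props}
E_a\cK^A\subset\cK^{A\setminus\{a\}},\qquad
E_a|_{\cK^A}=I\ \text{ if } a\notin A,\qquad
\rho(g)E_a=E_{ga}\rho(g)\ \text{ for } g\in\Lambda .
\end{equation}

{\it Step 2: decomposition according to supports.}
For a finite set $B\subset F\times D$, let
$$
\cK_B:=\{\xi\in\cK^B:\ E_b\xi=0\text{ for all }b\in B\}.
$$
Fix a finite set $A\subset F\times D$. Choose pairwise disjoint closed arcs $I_a$, $a\in A$, with $a$ in the interior of $I_a$. As in Step 1, choose $h_a\in\Lambda$ which is the identity outside $I_a$ and for which $h_a^j(a)$ increases to an endpoint of $I_a$. By \eqref{Ea}, $E_a=e_{h_a}$ on $\cK^A$.

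The elements $h_a$ commute. Proposition \ref{average}, applied to $\ZZ^A$, gives an inner product on $\cK$ for which all $\rho(h_a)$ are unitary and
$$
M^{-2}\|\xi\|^2\leq[\xi,\xi]\leq M^2\|\xi\|^2 .
$$
For this inner product the $e_{h_a}$ are commuting orthogonal projections, and they leave $\cK^A$ invariant. So $\cK^A$ is the orthogonal sum, over $B\subset A$, of the spaces
$$
\{\xi\in\cK^A:\ E_b\xi=0\text{ for }b\in B,\ \ E_a\xi=\xi\text{ for }a\in A\setminus B\}.
$$
By the first two relations in \eqref{props}, the space indexed by $B$ is exactly $\cK_B$. Since $A$ is arbitrary, each $\xi\in\cK^{\rm fin}$ is uniquely a finite sum $\sum_B\xi_B$ with $\xi_B\in\cK_B$, and
\begin{equation}\label{riesz}
M^{-4}\|\xi\|^2\leq\sum_B\|\xi_B\|^2\leq M^4\|\xi\|^2 .
\end{equation}
The third relation in \eqref{props} gives $\rho(g)\cK_B=\cK_{gB}$.

{\it Step 3: the invariant norm.}
Choose a representative $B_0$ in each $\Lambda$-orbit of finite subsets of $F\times D$. For $B$ in the orbit of $B_0$, the set $\cR_B:=\{g|_B:\ g\in\Lambda,\ gB=B_0\}$ is finite and nonempty. Define
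$$
|\xi|_B^2:=\frac1{\#\cR_B}\sum_{g|_B\in\cR_B}\|\rho(g)\xi\|^2,\qquad\xi\in\cK_B .
$$
This makes sense because $\rho(g)\xi$ depends only on $g|_B$. Composition with $g$ is a bijection of $\cR_{gB}$ onto $\cR_B$, so $|\rho(g)\xi|_{gB}=|\xi|_B$.

Therefore $|\xi|^2:=\sum_B|\xi_B|_B^2$ is an invariant quadratic form on $\cK^{\rm fin}$. By \eqref{riesz}, it lies between $M^{-6}\|\xi\|^2$ and $M^6\|\xi\|^2$. Its continuous extension to $\cK$ defines the required operator $Q$.
\end{proof}

We now define the monoid. Let $\gamma_1,\ldots,\gamma_r$ generate $\Th$. Choose finite sets $C_k\subset D$, $k\in\ZZ$, such that $C_k=\emptyset$ for $k\leq0$, $\bigcup_kC_k=D$, and
$$
C_k\cup\gamma_jC_k\cup\gamma_j^{-1}C_k\subset C_{k+1},\qquad k\in\ZZ,\ j\in\{1,\ldots,r\}.
$$
Consider the following permutations of $\Omega:=\ZZ^2\times D$:
\begin{gather*}
\beta(i,k,x):=(i+1,k,x),\qquad \sigma(i,k,x):=(i,k+1,x),\\
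\tau_j(i,k,x):=\begin{cases}(i,k,\gamma_jx)&\text{if } i=jk,\\ (i,k,x)&\text{otherwise.}\end{cases}
\end{gather*}
Let $G$ be the group which they generate. Let $\Sigma\subset G$ be the monoid generated by $\beta^{\pm1}$, $\sigma$ and the elements $\sigma\tau_j^{\pm1}$. Each of these generators maps the set
$$
X:=\{(i,k,x)\in\Omega:\ x\in C_k\}
$$
into itself. We define
$$
S_0:=\{g|_X:\ g\in\Sigma\}.
$$
This monoid is finitely generated. It is left cancellative, since it consists of injective maps.

Let $N:=\bigoplus_{\ZZ^2}\Th$ act on $\Omega$ with one copy of $\Th$ on each circle $\{z\}\times D$, $z\in\ZZ^2$.

\begin{lemma}\label{structure}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] For every $g\in G$, we have $\sigma^mg\in\Sigma$ for all sufficiently large $m$.
\item[(ii)] $N$ is a normal subgroup of $G$, and $G/N$ is solvable.
\item[(iii)] $S_0$ is not right amenable.
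\end{enumerate}
\end{lemma}

\begin{proof}
The translation $\beta^j\sigma$ preserves the line $i=jk$, so it commutes with $\tau_j$. Since $\sigma$ commutes with $\beta$, conjugation by $\sigma^{\pm1}$ acts on $\sigma\tau_j$ and $\sigma\tau_j^{-1}$ in the same way as conjugation by $\beta^{\mp j}$. Hence $\sigma\Sigma\sigma^{-1}=\Sigma$. It follows that the increasing union $\bigcup_{m\geq0}\sigma^{-m}\Sigma$ is a monoid. It contains the generators of $G$ and their inverses, which proves (i).

To prove (ii), let $K$ be the group generated by the conjugates of the $\tau_j$ under the translations of $\ZZ^2$. Then $G=K\rtimes\ZZ^2$, and $G$ normalizes $N$. A conjugate of $\tau_j$ acts by $\gamma_j$ on the circles over a line $i=jk+c$, and trivially elsewhere. Two conjugates with the same index $j$ commute. If $j\neq j'$, the two lines have at most one common point $z\in\ZZ^2$. The commutator then acts by $[\gamma_j,\gamma_{j'}]$ over $z$, if $z$ exists, and trivially elsewhere.

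Through each $z\in\ZZ^2$ there passes one line for each $j$. So the intersection of $K$ with the copy of $\Th$ over $z$ contains every $[\gamma_j,\gamma_{j'}]$ and is normalized by every $\gamma_j$. By (T1), it is the whole copy. Thus $N\subset K$ and $K/N$ is abelian, which gives (ii).

To prove (iii), let $\mathcal P$ be the set of ordered pairs $(u,v)$ of distinct points of $\Omega$ which lie on the same circle. Let $\lambda(u,v)$ be the length of the positively oriented arc from $u$ to $v$. Suppose that $m$ is a right invariant mean on $S_0$, and put
$$
\ell(u,v):=m\bigl(s\mapsto\lambda(su,sv)\bigr),\qquad (u,v)\in\mathcal P\cap(X\times X).
$$
Then $\ell(tu,tv)=\ell(u,v)$ for all $t\in\Sigma$. By (ii) and (T2), $G$ acts transitively on $\mathcal P$. Given two pairs in the domain of $\ell$, choose $g\in G$ which maps the first to the second, and $n\geq0$ with $\sigma^ng\in\Sigma$. The image of the first pair under $\sigma^ng$ is the image of the second under $\sigma^n$. Hence $\ell$ is equal to a constant $c$.

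Take three positively ordered points $u,v,w\in X$ on one circle. All elements of $S_0$ preserve cyclic order, so
$$
\ell(u,v)+\ell(v,u)=1,\qquad \ell(u,v)+\ell(v,w)+\ell(w,u)=1 .
$$
This gives $2c=3c=1$, a contradiction.
\end{proof}

\begin{theorem}\label{counter}
The monoid $S_0$ has the Sz.-Nagy property.
\end{theorem}

\begin{proof}
Let $\pi$ be a bi-bounded representation of $S_0$ on $\cH$. We regard it also as a representation of $\Sigma$. By Proposition \ref{average} for $\ZZ_+$, we may assume after a similarity that $\pi(\sigma)$ is an isometry. Put $M:=\sup_s\|\pi(s)\|$.

We extend $\pi$ to $G$ by the usual direct limit construction (compare \cite{La}). Let $U$ be the minimal unitary extension of $\pi(\sigma)$, acting on $\cK\supset\cH$. The increasing union $\bigcup_{n\geq0}U^{-n}\cH$ is dense in $\cK$. Using Lemma \ref{structure}(i), define
\begin{equation}\label{rho}
\rho(g)U^{-n}h:=U^{-m}\pi(\sigma^mg\sigma^{-n})h,\qquad g\in G,\ h\in\cH,
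\end{equation}
where $m$ is so large that $\sigma^mg\sigma^{-n}\in\Sigma$. The right-hand side is unchanged when $m$ is replaced by $m+1$. For large $m$, it is also unchanged when $(n,h)$ is replaced by $(n+1,\pi(\sigma)h)$. Hence $\rho(g)$ is well defined, and it extends to an operator on $\cK$ of norm at most $M$. The identity
$$
(\sigma^lg'\sigma^{-m})(\sigma^mg\sigma^{-n})=\sigma^lg'g\sigma^{-n}
$$
shows that $\rho$ is a representation of $G$. Moreover, $\rho(g)|_\cH=\pi(g)$ for $g\in\Sigma$.

Suppose that $g\in G$ fixes $\sigma^{-n}X$ pointwise. For large $m$, the elements $\sigma^mg\sigma^{-n}$ and $\sigma^{m-n}$ of $\Sigma$ agree on $X$, so they define the same element of $S_0$. By \eqref{rho}, $\rho(g)$ fixes every vector of $U^{-n}\cH$. The set $\sigma^{-n}X$ meets each circle in a finite set. Consequently, the restriction of $\rho$ to $\Th^F\subset N$ is tame for every finite $F\subset\ZZ^2$.

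Proposition \ref{tame} gives operators $Q_F$ with $M^{-6}I\leq Q_F\leq M^6I$ and $\rho(g)^*Q_F\rho(g)=Q_F$ for $g\in\Th^F$. Let $Q$ be a weak cluster point of $Q_F$ as $F$ increases to $\ZZ^2$. Then $Q$ satisfies the same bounds, and $\rho(g)^*Q\rho(g)=Q$ for all $g\in N$.

The function $g\mapsto\rho(g)^*Q\rho(g)$ therefore factors through $G/N$, which is amenable by Lemma \ref{structure}(ii). Averaging it with a right invariant mean on $G/N$, we get a positive invertible operator $Q'$ with $\rho(g)^*Q'\rho(g)=Q'$ for all $g\in G$. The formula $[h,h']:=\langle Q'h,h'\rangle$ defines an equivalent inner product on $\cH$ for which $\pi$ is isometric.
\end{proof}

By Lemma \ref{structure}(iii) and Theorem \ref{counter}, right cancellation cannot be omitted from Theorem A. To rule out left invariant means as well, we use the monoid $\cB$ of Section 2. The following corollary is Theorem B.

\begin{corollary}
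The finitely generated left cancellative monoid $S_0\times\cB$ has the Sz.-Nagy property and is neither left nor right amenable.
\end{corollary}

\begin{proof}
Invariant means pass to quotients. Since $S_0$ is not right amenable and $\cB$ is not left amenable, the product is neither.

Let $\pi$ be a bi-bounded representation of $S_0\times\cB$. By Theorem \ref{counter}, we may assume that $\pi|_{S_0}$ is isometric. For $t\in\cB$, the operator $\pi(t)$ commutes with $\pi(S_0)$. Hence $\pi(t)^*\pi(t)$ is fixed by all the maps $Z\mapsto\pi(s)^*Z\pi(s)$, $s\in S_0$. Average these operators with a right invariant mean on $\cB$. The result is a positive invertible operator $Q$ with $\pi(s)^*Q\pi(s)=Q$ for all $s\in S_0\times\cB$.
\end{proof}

\end{document}
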